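\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[The Reid--Tai condition without simple groups]{Calabi--Yau quotients and the Reid--Tai condition, without finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X$ be a smooth complex projective variety with $K_X$ numerically trivial, and let $G$ be a finite group acting on it. Koll\'ar and Larsen \cite{KL} proved that the eigenvalues at the fixed points decide whether $X/G$ is uniruled. They also classified, up to finitely many exceptions, the basic linear groups that make it so. We give short proofs of both theorems. The main gain is in the second, whose earlier proofs depend on the classification of finite simple groups. Ours needs only elementary representation theory and compact operators.

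\begin{defn}
Put $e(r)=e^{2\pi ir}$. If $g\in\GL_n(\C)$ has finite order and eigenvalues $e(r_1),\dots,e(r_n)$ with $0\le r_j<1$, its \emph{age} is $\sum r_j$. We call $g$ \emph{exceptional} if $0<\age(g)<1$. An action on $X$ satisfies the \emph{global Reid--Tai condition} if no $g\in G$ acts as an exceptional element on the tangent space at one of its fixed points.
\end{defn}

\begin{thm}[{\cite[Theorem 2]{KL}}]\label{global}
For $X$ and $G$ as above, these conditions are equivalent:
\begin{enumerate}
\item $\kappa(X/G)=0$;
\item $X/G$ is not uniruled;
\item the global Reid--Tai condition holds.
\end{enumerate}
\end{thm}

The hard implication is (2)$\Rightarrow$(3). In \cite{KL} one resolves $X/G$ and then constructs curves that meet one exceptional divisor much more than the others. We pass to a cyclic subgroup, where a weighted blow-up extracts just one divisor. General complete intersection curves then suffice.

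We now turn to the groups that contain exceptional elements.

\begin{defn}
A \emph{basic non-RT pair} $(G,V)$ is a finite irreducible group $G\subset\GL(V)$ which has exceptional elements and is generated by the conjugates of each one of them. Two pairs are \emph{projectively equivalent} if an isomorphism of the projective linear groups identifies their images. A pair is of \emph{reflection type} if it is projectively equivalent to a finite group generated by pseudoreflections.
\end{defn}

\begin{thm}[{\cite[Theorem 8]{KL}}]\label{local}
The basic non-RT pairs that are not of reflection type form finitely many projective equivalence classes.
\end{thm}

An irreducible group is \emph{primitive} if it permutes the summands of no nontrivial direct sum decomposition. By a \emph{reflection} we mean a pseudoreflection of order $2$. Theorem~\ref{local} follows quickly from the next statement, which has no hypothesis on generators.

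\begin{thm}\label{prim}
There is an $n_0$ such that, if $n\ge n_0$ and $G\subset\GL_n(\C)$ is finite and primitive, every nonscalar exceptional element of $G$ is a scalar multiple of a reflection.
\end{thm}

The proof of Theorem~\ref{local} in \cite{KL} goes through the families of finite simple groups, using their covering numbers and the least degrees of their projective representations. Guralnick and Tiep \cite[Theorems 1.5 and 1.7]{GT}, also by way of the classification, obtained sharp versions: the exceptions in Theorem~\ref{local} have dimension at most $4$. Our proof is by compactness and gives no value for $n_0$. We do not discuss the results of \cite{KL} on rational connectedness or Abelian varieties.

The idea is that counterexamples of growing dimension have a limit acting on a Hilbert space. The limit group is discrete, and this forces it to permute an orthogonal family of finite-dimensional subspaces. An element of age less than $1$ can do no more to such a family than exchange two lines.

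Several ingredients are borrowed. That age bounds the distance to the identity is the starting point of \cite{KL}, and the Hilbert--Schmidt form of this bound is used in \cite{GT}. Lemma~\ref{frob} is due to Frobenius \cite{Fro}. Lemma~\ref{cycle}, and the squaring argument for imprimitive groups, come from \cite[Proposition 26 and Lemma 38]{KL}. Ultraproducts are a standard tool for finitary linear groups, on which see \cite{Hall}. Weak closures of unitary groups are central to Olshanski's work on the infinite symmetric group \cite{Ols}, and commuting projections in semigroups of partial isometries appear in \cite{HW,PR}. The valuation behind our blow-up is that of Ito and Reid \cite{IR}. The new step is Proposition~\ref{blocks} and its use in place of the classification.

\section{Cyclic quotients}

We use two classical criteria, as does \cite{KL}.

\emph{Reid--Tai} (\cite[3.1]{Reid}, \cite[\S3]{Tai}). If a faithful action on a smooth variety satisfies the global Reid--Tai condition, then invariant pluricanonical forms descend to regular forms on a resolution of the quotient.

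\emph{Miyaoka--Mori} \cite{MM}. A normal projective variety $Y$ is uniruled if through its general point there is a projective curve $C$, contained in the smooth locus, with $K_Y\cdot C<0$.

\begin{say}[Proof of Theorem~\ref{global}]
We may assume that the action is faithful. Since $K_X$ is torsion \cite[8.2]{Kaw}, $X$ carries a nonzero invariant pluricanonical form. Under (3) this form descends, so $0\le\kappa(X/G)\le\kappa(X)=0$. Thus (3) implies (1). Uniruled varieties have $\kappa=-\infty$, so (1) implies (2).

Suppose that (3) fails for an element $g$ of order $m$ at a point $x$. Since $X/\langle g\rangle\to X/G$ is finite and surjective, it suffices to show that $X/\langle g\rangle$ is uniruled.

Let $F$ be the component of the fixed locus of $g$ through $x$. At each point of $F$ there are local coordinates with
$$
g^*z_i=e(a_i/m)z_i,\qquad 0\le a_i<m,\qquad \textstyle\sum a_i<m,
$$
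and the $a_i$ are constant along $F$. Their greatest common divisor $d$ is prime to $m$. Replacing $g$ by its $d$th root in $\langle g\rangle$ divides each $a_i$ by $d$, so we may assume that $d=1$.

Give $z_i$ weight $a_i$, and let $k$ be the product of the nonzero weights. Let $I$ be the ideal generated by the monomials of weight at least $k$. If $g^*w=e(a/m)w$ with $0\le a<m$, every monomial in the Taylor series of $w$ has weight congruent to $a$ modulo $m$, hence at least $a$. Therefore $I$ is independent of the choice of coordinates. We obtain a $g$-invariant ideal sheaf on $X$ with zero set $F$.

Let $\pi\colon X'\to X$ be its normalized blow-up, and let $E=\pi^{-1}(F)_{\rm red}$. Locally $\pi$ is the toric weighted blow-up at the primitive vector $(a_1,\dots,a_n)$, and $E$ is the divisor of that ray. (If $F$ is a divisor, then $X'=X$ and $E=F$.) Hence
$$
K_{X'}=\pi^*K_X+\bigl(\textstyle\sum a_i-1\bigr)E.
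$$
Moreover $g$ lies in the one-parameter subgroup of the ray, so it fixes $E$ pointwise. The quotient map $q\colon X'\to Y=X'/\langle g\rangle$ therefore has ramification index $m$ along $E$. The Hurwitz formula gives
$$
q^*K_Y\equiv\bigl(\textstyle\sum a_i-m\bigr)E-R,\qquad R\ge0.
$$
A general complete intersection curve $C\subset Y$ of very ample divisors avoids the singular locus and meets $q(E)$. As $\sum a_i<m$, we get $K_Y\cdot C<0$. So $Y$ is uniruled, and it is birational to $X/\langle g\rangle$. \qed
\end{say}

\begin{rem}
The extension to singular $X$ in \cite[Theorems 10 and 11]{KL} rests on this fact: if $Z$ is normal, projective and not uniruled, $\Delta\ge0$ and $K_Z+\Delta\sim_\Q0$, then $\Delta=0$ and $Z$ is canonical. Weighted blow-ups do not apply here. For completeness we record a short argument along known lines (compare \cite[Corollary 13]{KL}).

On a resolution $\pi\colon Y\to Z$ we have $K_Y\sim_\Q D$, where $D=K_Y-\pi^*(K_Z+\Delta)$ and $\pi_*D=-\Delta$. A smooth projective variety that is not uniruled has pseudo-effective canonical class \cite{BDPP}. So for $H$ ample on $Z$ and rational $\epsilon>0$, the divisor $D+\epsilon\pi^*H$ is big. Thus $D+\pi^*B\ge0$ for some $B\sim_\Q\epsilon H$, and pushing forward shows that $B\ge0$. The effective divisor $\pi^*B$ has degree $O(\epsilon)$ for a fixed polarization of $Y$, so its coefficients are $O(\epsilon)$. Letting $\epsilon\to0$ gives $D\ge0$, as required.
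\end{rem}

\section{Discrete unitary groups}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Weak convergence refers to the weak operator topology. A compact operator takes bounded weakly convergent nets of vectors to norm convergent ones. Hence, if unitary operators $x_i$ tend weakly to $t$ and $a$ is compact, then
\begin{equation}\label{weak}
x_iax_i^*\to tat^*\ \text{ weakly},\qquad a^*x_ia\to a^*ta\ \text{ in norm}.
\end{equation}

It follows that for any unitary $h$ with $h-1$ compact,
\begin{equation}\label{comm}
\limsup\|x_ih-hx_i\|\le4\sqrt{2\|t-1\|}.
\end{equation}
Indeed, with $a=h-1$ we have $x_ih-hx_i=(x_i-1)a-a(x_i-1)$, and
$$
\|(x_i-1)a\|^2=\|a^*(2-x_i-x_i^*)a\|\to\|a^*(2-t-t^*)a\|\le8\|t-1\|.
$$
The same bound holds for $\|a(x_i-1)\|^2$.

\begin{prop}\label{blocks}
Let $\Gamma\ne1$ be a group of unitary operators on a Hilbert space $H$, generated by a subset $\cC$ that is stable under inversion and $\Gamma$-conjugation. Assume that
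$$
\sup_{h\in\cC}\|h-1\|_2<\infty,\qquad\text{and}\qquad \|x-1\|\ge\tfrac12\ \text{ for all }x\in\Gamma\setminus\{1\}.
$$
Then $H$ has a nonempty family of mutually orthogonal, nonzero, finite-dimensional subspaces which is permuted by every unitary operator normalizing $\Gamma$.
\end{prop}

\begin{proof}
Note that $x-1$ is Hilbert--Schmidt for every $x\in\Gamma$.

Suppose first that $H$ contains nontrivial finite-dimensional irreducible representations of $\Gamma$. On each of them some $x\in\Gamma$ has an eigenvalue other than $1$, so each has finite multiplicity in $H$. Their isotypic components form the required family. We may therefore assume that $\Gamma$ acts trivially on every finite-dimensional invariant subspace.

Let $S$ be the weak closure of $\Gamma$, and put
$$
\Sigma=\{t\in S:\|t-1\|_2<\infty\}.
$$
Both sets consist of contractions and are closed under adjoints and products, since multiplication is weakly continuous in each variable. Both are stable under conjugation by the normalizer of $\Gamma$.

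\smallskip
\emph{Step 1. Every $t\ne1$ in $\Sigma$ has infinitely many $\Gamma$-conjugates.}

Otherwise, sum $(t'-1)^*(t'-1)$ over the conjugates $t'$ of $t$. We get a nonzero positive compact operator $b$ commuting with $\Gamma$. It has a nonzero eigenvalue, whose eigenspace is finite-dimensional and invariant. This space is fixed pointwise by $\Gamma$, hence by $S$. But then $b$ vanishes on it, a contradiction.

\smallskip
\emph{Step 2. If $t\in\Sigma$ and $\|t-1\|<\delta:=1/128$, then $t=1$.}

Choose a net $x_i\in\Gamma$ tending weakly to $t$, and let $h\in\cC$. By \eqref{comm}, eventually $\|x_ihx_i^{-1}h^{-1}-1\|<1/2$, so $x_i$ commutes with $h$. Hence $t$ commutes with $\Gamma$, and Step 1 applies.

\smallskip
\emph{Step 3. The positive elements of $\Sigma$ are commuting projections.}

Let $s,t\in\Sigma$, and choose $x_i\in\Gamma$ tending weakly to $s$. By \eqref{weak}, the elements $x_itx_i^{-1}$ of $S$ tend weakly to $1+s(t-1)s^*$, which is therefore in $\Sigma$. For positive $t$, take $s=t^k$. We find that
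$$
1-t^{2k}(1-t)\in\Sigma\qquad\text{for all }k\ge1.
$$
The functions $u^{2k}(1-u)$ tend to $0$ uniformly on $[0,1]$. So Step 2 gives $t^{2k}(1-t)=0$ for large $k$, and $t$ is an orthogonal projection.

If $p,q\in\Sigma$ are orthogonal projections, then $pqp$ is positive, so it is one too. Thus
$$
(qp-pqp)^*(qp-pqp)=pqp-(pqp)^2=0.
$$
Hence $qp=pqp$ is self-adjoint, which means that $p$ and $q$ commute.

\smallskip
\emph{Step 4. Some element of $\Sigma$ is not unitary.}

Assume the contrary. Then $\Sigma$ is a group, and by Step 2 its elements are at mutual distance at least $\delta$. Let $\mu$ be the infimum of $\|t-1\|_2^2$ on $\Sigma\setminus\{1\}$. Choose $u\ne1$ in $\Sigma$ with $\|u-1\|_2^2<\mu+\delta^2$, and let $\Omega$ be the set of its $\Gamma$-conjugates. It is infinite by Step 1.

We claim that any sequence of distinct elements $x_j\in\Omega$ tends weakly to $1$. The $x_j-1$ are bounded in the Hilbert space of Hilbert--Schmidt operators. If the claim fails, a subsequence converges weakly in that space to some $t-1\ne0$. Then $t\in\Sigma$, and along the subsequence
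$$
\|x_j-t\|_2^2\to\|u-1\|_2^2-\|t-1\|_2^2<\delta^2.
$$
So $x_j=t$ for infinitely many $j$, which is absurd.

The claim has two consequences.

(a) \emph{Each $h\in\cC$ commutes with all but finitely many elements of $\Omega$.} For distinct $x_j\in\Omega$, the commutators of $x_j$ with $h$ tend to $1$ in norm, by \eqref{comm}. They lie in $\Sigma$, so they are eventually trivial.

(b) \emph{The set $\{huh^{-1}:h\in\cC\}$ is finite.} If not, choose $h_j\in\cC$ for which the $h_juh_j^{-1}$ are distinct. As the norms $\|h_j-1\|_2$ are bounded, we may assume that $h_j$ tends weakly to some $t\in\Sigma$. Since $t$ is unitary, \eqref{weak} shows that $h_juh_j^{-1}$ tends weakly to $tut^{-1}\ne1$. This contradicts the claim.

Make $\Omega$ a graph by joining $x$ to $hxh^{-1}$ for all $h\in\cC$. It is connected, and $\Gamma$ acts on it by automorphisms. By (b), finitely many elements $h_1,\dots,h_r\in\cC$ carry $u$ to all of its neighbors. By (a), they fix a common vertex $w\ne u$. So every neighbor of $u$ is exactly as far from $w$ as $u$ is. This is impossible, since a shortest path from $u$ to $w$ begins with a neighbor that is closer.

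\smallskip
To finish, take a nonunitary $t\in\Sigma$. By Step 3, $t^*t$ or $tt^*$ is a projection other than $1$. The operators $1-p$, for $p$ an orthogonal projection in $\Sigma$, thus form a commuting family of finite rank projections, not all zero. Their nonzero joint eigenspaces, other than the common kernel, form the required family.
\end{proof}

\section{Exceptional elements}

We equip every representation of a finite group with an invariant Hermitian form. Two elementary lemmas are needed. The first supplies discreteness.

\begin{lem}\label{frob}
Let $G\subset U(n)$ be finite and primitive. If $x\in G$ and $\|x-1\|<1/2$, then $x$ is scalar.
\end{lem}

\begin{proof}
Let $N=\{x\in G:\|x-1\|<1/2\}$. For $x,y\in N$, define $y_0=y$ and $y_{j+1}=xy_jx^{-1}y_j^{-1}$. Then
$$
\|y_{j+1}-1\|=\|xy_j-y_jx\|\le2\|x-1\|\,\|y_j-1\|.
$$
So all the $y_j$ lie in $N$, and $y_j=1$ for large $j$.

Suppose that $x$ commutes with $y_{j+1}$. Then it commutes with $y_jxy_j^{-1}$. So for each eigenspace $W$ of $x$, the space $y_jW$ is spanned by eigenvectors of $x$. None of these is orthogonal to $W$, because $\|y_j-1\|<1$. Hence $y_jW=W$, and $x$ commutes with $y_j$.

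By descending induction, $x$ commutes with $y$. Thus $N$ is a commuting family stable under conjugation, and $G$ permutes its joint eigenspaces. By primitivity there is only one.
\end{proof}

\begin{lem}\label{cycle}
Let $g$ have finite order and age less than $1$. Suppose that it permutes nontrivially the summands of a decomposition $V=\bigoplus V_i$, with all $V_i\ne0$. Then the permutation is a transposition of two lines, and $g$ has an eigenvalue $e(r)$ with $1/2\le r<1$.
\end{lem}

\begin{proof}
Consider a cycle of $\ell\ge2$ summands of dimension $d$. On their sum, $g$ is conjugate to $e(1/\ell)g$. Its eigenvalues there split into $d$ sets of the form $\{e(\rho+j/\ell):0\le j<\ell\}$ with $0\le\rho<1/\ell$. They contribute at least $d(\ell-1)/2$ to the age. So there is only one such cycle, and it has $\ell=2$ and $d=1$. Take $r=\rho+1/2$.
\end{proof}

\begin{say}[Proof of Theorem~\ref{prim}]
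Suppose that there are counterexamples $g_\nu\in G_\nu\subset U(V_\nu)$ with $n_\nu=\dim V_\nu\to\infty$. Since $|e(r)-1|\le2\pi r$, we have
\begin{equation}\label{hs}
\|g_\nu-1\|_2\le2\pi\age(g_\nu)<2\pi.
\end{equation}

\emph{The limit group.} Fix a nonprincipal ultrafilter on the indices. Limits, and the words ``almost all,'' refer to it. Let $H$ be the Hilbert space ultraproduct of the $V_\nu$: the bounded sequences $(v_\nu)$ modulo those with $\lim\|v_\nu\|=0$, with inner product $\lim\langle v_\nu,w_\nu\rangle$. It is infinite-dimensional.

A bounded sequence of operators $a_\nu$ defines an operator $a$ on $H$, compatibly with sums, products and adjoints, and $\|a\|=\lim\|a_\nu\|$. By the Gram--Schmidt process, finite orthonormal systems in $H$ lift to orthonormal systems in almost all $V_\nu$. Hence $\|a\|_2\le\lim\|a_\nu\|_2$. Also, the orthogonal projections of finite rank $d$ on $H$ are exactly the operators defined by sequences of orthogonal projections of rank $d$.

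Let $\cG$ be the image of $\prod G_\nu$ in $U(H)$, and let $g\in\cG$ be defined by $(g_\nu)$. Let $\cC$ consist of the $\cG$-conjugates of $g^{\pm1}$, and put $\Gamma=\langle\cC\rangle$. By \eqref{hs}, $\|h-1\|_2\le2\pi$ for $h\in\cC$. By Lemma~\ref{frob}, $\|g-1\|\ge1/2$, so $\Gamma\ne1$. If $x\in\Gamma$ and $\|x-1\|<1/2$, the same lemma shows that $x$ is scalar. Then $x=1$, because $x-1$ is compact.

Proposition~\ref{blocks} now gives a nonempty family $\cB$ of mutually orthogonal, nonzero, finite-dimensional subspaces permuted by $\cG$. Each member moved by $g$ contains a unit vector $v$ with $\|gv-v\|^2=2$. So $g$ moves only finitely many members. Let $k$ be the order of the permutation of $\cB$ induced by $g$.

\smallskip
\emph{Almost all $g_\nu^k$ are scalar.} Let $P$ be the orthogonal projection onto a member of $\cB$, of dimension $d$. Lift it to orthogonal projections $P_\nu$ of rank $d$, and set
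$$
f_\nu(y)=\|yP_\nu y^{-1}-P_\nu\|\qquad(y\in G_\nu).
$$
For every sequence $y_\nu\in G_\nu$, the limit of $f_\nu(y_\nu)$ is $0$ or $1$, since members of $\cB$ are equal or orthogonal. The limit is $0$ if each $y_\nu$ is conjugate to $g_\nu^k$, since the conjugates of $g^k$ fix every member. It follows that for almost all $\nu$:
\begin{enumerate}
\item $f_\nu$ takes no value in $[1/4,1/2]$;
\item $f_\nu<1/4$ on the conjugacy class of $g_\nu^k$.
\end{enumerate}
Indeed, if either assertion failed for almost all $\nu$, a sequence of witnesses $y_\nu$ would have a forbidden limit.

Fix such a $\nu$. As $f_\nu(yz)\le f_\nu(y)+f_\nu(z)$, (1) shows that $\{y:f_\nu(y)<1/4\}$ is a subgroup. By (2), it contains the normal closure $N_\nu$ of $g_\nu^k$. The average of $yP_\nu y^{-1}$ over $y\in N_\nu$ is a Hermitian operator within $1/4$ of $P_\nu$. It therefore has exactly $d$ eigenvalues greater than $1/2$, counted with multiplicity. Since it commutes with $N_\nu$, this group has an invariant subspace of dimension $d$.

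The primitive group $G_\nu$ permutes the isotypic components of $N_\nu$, so there is only one. Thus $V_\nu$ is a sum of at least $n_\nu/d$ copies of one representation of $N_\nu$. Every eigenvalue of $g_\nu^k$ then has multiplicity at least $n_\nu/d$, whence
$$
\frac{n_\nu}{d}\,\|g_\nu^k-1\|^2\le\|g_\nu^k-1\|_2^2\le(2\pi k)^2.
$$
For large $n_\nu$, Lemma~\ref{frob} shows that $g_\nu^k$ is scalar. In particular $k\ge2$.

\smallskip
\emph{The order $k$ is $2$.} Write the eigenvalues of $g_\nu$ as $e(r_j)$ with $0\le r_j<1$, and let $\rho_\nu$ be the least $r_j$. Put $s_\nu=e(-\rho_\nu)g_\nu$. Since $\rho_\nu<1/n_\nu$, the sequence $(s_\nu)$ also defines $g$. Moreover $\age(s_\nu)<1$, and $1$ is an eigenvalue of $s_\nu$. So $s_\nu^k=1$ for almost all $\nu$.

For $0<j<k$, the multiplicity of $e(j/k)$ in $s_\nu$ is less than $k$, so it takes a single value for almost all $\nu$. The corresponding spectral projection is a fixed polynomial in $s_\nu$, so this value is also the multiplicity of $e(j/k)$ in $g$. Thus $g^k=1$, and $g$ has age less than $1$ on every finite-dimensional invariant subspace. Apply Lemma~\ref{cycle} to the sum of the members of $\cB$ moved by $g$. It gives $k=2$.

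Hence almost all $s_\nu$ are involutions of age less than $1$, that is, reflections. This contradicts the choice of the $g_\nu$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{local}]
Let $(G,V)$ be a basic non-RT pair of dimension $n$, and let $g\in G$ be exceptional. If $n=1$, then $G$ is generated by a pseudoreflection. So assume that $n\ge2$. Then $g$ is not scalar.

Suppose that $G$ is imprimitive, permuting the summands of $V=\bigoplus V_i$. The kernel $K$ of this permutation action is a proper normal subgroup, so it contains no exceptional element. In particular $g\notin K$. By Lemma~\ref{cycle}, $g^2\in K$, and $g$ has an eigenvalue $e(r)$ with $1/2\le r<1$. Therefore
$$
\age(g^2)\le2\age(g)-1<1,
$$
which forces $g^2=1$. So $g$ is a reflection, and $G$ is a reflection group.

Suppose that $G$ is primitive and $n\ge n_0$. By Theorem~\ref{prim}, $g=\lambda s$ with $s$ a reflection, and $\lambda$ is a root of unity. The $G$-conjugates of $s$ generate a finite reflection group with the same image in $\PGL(V)$ as $G$.

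There remain the primitive groups with $n<n_0$, for which we use Jordan's theorem in the form given by Lemma~\ref{frob}. Cover $U(n)$ by $M$ open balls of radius $1/4$. Two elements of $G$ in the same ball differ by a scalar, so the image of $G$ in $\PGL_n(\C)$ has order at most $M$. The preimage of this image in $\mathrm{SL}_n(\C)$ has order at most $nM$. There are finitely many groups of bounded order, each with finitely many representations of dimension $n$. So only finitely many projective equivalence classes occur. \qed
\end{say}

\section{Examples}

Three examples show the arguments at work.

Let $A$ be the elliptic curve with an automorphism of order $6$, and let this automorphism act diagonally on $A^n$. Its age at the origin is $n/6$. All weights are $1$, so the blow-up of Section 1 is the ordinary one, and $q^*K_Y\equiv(n-6)E-R$. Hence the quotient is uniruled for $n\le5$.

The model for Proposition~\ref{blocks} is the group of finitely supported permutations of an orthonormal basis $v_1,v_2,\dots$, with $\cC$ the set of transpositions. As $j\to\infty$, the transposition $(i\,j)$ tends weakly to the projection onto $v_i^\perp$. The proof recovers the lines $\C v_i$ from these projections.

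Finally, $S_{n+1}$ is primitive in its $n$-dimensional reflection representation for $n\ge4$. If $\rho\ge0$ is rational and $n\rho<1/2$, then $e(\rho)$ times a transposition has age $1/2+n\rho<1$. Adjoining the scalar $e(\rho)$ to the group therefore shows that the scalar factor in Theorem~\ref{prim} cannot be omitted. A $3$-cycle has age exactly $1$ and three distinct eigenvalues, so that theorem also fails if age $1$ is allowed.

\end{document}
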